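\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\outr}{\mathrm{out}}
\newcommand{\innr}{\mathrm{in}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\title[The $U$ map and embeddings between toric domains]{The $U$ Map and Obstructions to Symplectic Embeddings between Toric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the three factorization criteria of Miranda, Salom\~ao and Trejos for symplectic embeddings between four-dimensional toric domains: convex into concave, semi-weakly convex into convex, and concave into concave. We never compute the differential of embedded contact homology. Instead, the $U$ map with its marked point near a coordinate axis shows that hyperbolic labels may be assumed to occur in adjacent pairs. Each pair is then removed by rounding one corner of a lattice path. The argument needs no Morse--Bott cascades, no exclusion of double rounding, and no unpublished input.
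\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Embedded contact homology (ECH) turns many questions about symplectic embeddings of four-dimensional toric domains into questions about lattice paths. The ECH capacities \cite{Hquant,CCFHR} compare the lengths of two paths of the same index. Hutchings \cite{Hbeyond} extracted more from an embedding of convex toric domains: the two paths factor, with one factor for each component of a holomorphic current, and every pair of factors obeys index, action and genus constraints. He remarked that there are variants for concave targets. Coyne \cite{Coyne} has extended the method to disconnected domains and also treats concave domains.

Miranda, Salom\~ao and Trejos \cite{MST} proved three criteria of this kind, recalled in Section~\ref{sec:main}. The two with a concave target are the hard ones, because they assert that both paths are \emph{elliptic}, whereas a cobordism map may well produce hyperbolic orbits. In \cite{MST} this is handled by studying the ECH differential. The Reeb orbits are put in special positions, holomorphic curves are degenerated to Morse--Bott cascades, and ``double rounding'' is excluded as in \cite{HS05,HS06}. That proof also uses Yao's correspondence between cascades and curves \cite{Yao1,Yao2}, two propositions of \cite{HRWY} and, for concave sources, a statement from an unpublished guide. Choi's description of the differential \cite{Choi} likewise rests on Morse--Bott degeneration with specially placed orbits.

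In this paper we prove the three criteria, with unchanged statements, without any of these results. We allow hyperbolic orbits and remove them afterwards. There are two observations.

The first is that the $U$ map, with its marked point near one end of the moment curve, has too little Fredholm index to alter an elliptic edge that separates two hyperbolic ones (Lemma~\ref{lem:persist}). Since $U$ is nonzero on the ECH of $S^3$, it follows that we need only consider paths whose hyperbolic labels come in adjacent pairs.

The second is that a component with a hyperbolic end satisfies the genus constraint with room to spare. All such components can therefore be merged into one factor. Rounding the corner between each pair of hyperbolic labels then makes this factor elliptic and preserves every other condition.

Several ingredients are borrowed. The cobordism argument is that of \cite{Hbeyond}. The semi-weakly convex criterion needs nothing else, and our proof of it is essentially the one in \cite{Hbeyond,MST}. Lemma~\ref{lem:slice} is a form of the local energy inequality of Hutchings and Sullivan \cite{HS05,HS06}; see also \cite{Choi}. Corner rounding, and its relation to the $U$ map on $T^3$, come from \cite{HS06}, although we use none of the curve counts made there. Removing lattice points in a fixed linear order recalls Mikhalkin's lattice path algorithm \cite{Mik}, and factors are also merged in the applications in \cite{Coyne}.

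Section~\ref{sec:toric} fixes the combinatorics, and Section~\ref{sec:main} states the theorems. Section~\ref{sec:ech} lists the general facts about ECH that we quote, and Section~\ref{sec:boundary} sets up the contact forms. The argument with the $U$ map occupies Section~\ref{sec:U}. The theorems are proved in Section~\ref{sec:proofs}.

\section{Toric Domains}\label{sec:toric}

\subsection{Convex, concave and semi-weakly convex toric domains}

Let $f:[0,a]\to[0,\infty)$ be continuous with $f(0)=b>0$. Put $\Omega=\{0\le x\le a,\ 0\le y\le f(x)\}$ and
\[
X_\Omega=\{(z_1,z_2)\in\C^2:(\pi|z_1|^2,\pi|z_2|^2)\in\Omega\}.
\]
The domain $X_\Omega$ is \emph{semi-weakly convex} if $f$ is concave, and \emph{convex} if $f$ is also nonincreasing. It is \emph{concave} if $f$ is convex and strictly decreasing with $f(a)=0$. We write $\partial^+\Omega$ for the graph of $f$ together with $\{a\}\times[0,f(a)]$.

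\subsection{Integral paths and generators}

Throughout, the \emph{slope} of the direction $(-p,q)$ is $q/p$, the negative of the usual one. Each $s\in\mathbb Q\cup\{\infty\}$ is the slope of a unique primitive vector $(-p,q)$ with $p>0$ or $(p,q)=(0,1)$. To this vector we attach two symbols, $e_s$ and $h_s$.

\begin{defi}
A \emph{generator} is a finite commutative product of symbols in which no $h_s$ is repeated. It is \emph{elliptic} if no $h_s$ occurs. We use the following types.
\begin{enumerate}
\item Let $n\in\Z_{\ge0}$ and $m\in\Z$ with $mn<1$. An \emph{$(n,m)$-adapted semi-weakly convex} generator has all its slopes in $[m,1/n]$ and contains neither $h_m$ nor $h_{1/n}$. For $n=m=0$ it is called \emph{convex}.
\item A \emph{concave} generator has all its slopes in $(0,\infty)$.
\end{enumerate}
\end{defi}

Let $x(\Lambda)=\sum p$ and $y(\Lambda)=\sum q$, the sums running over the symbols of $\Lambda$ with multiplicity. Let $e(\Lambda)$ and $h(\Lambda)$ count the symbols of each kind, and put
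\[
m(\Lambda)=e(\Lambda)+h(\Lambda),\qquad w(\Lambda)=x(\Lambda)+y(\Lambda).
\]
We draw $\Lambda$ as a path from $(x(\Lambda),0)$ to $(0,y(\Lambda))$ by concatenating its vectors, in order of decreasing slope in case (1) and of increasing slope in case (2). The symbols of slope $s$ form one \emph{edge}, labelled $h$ if $h_s$ occurs and $e$ otherwise. This recovers the labelled paths of \cite{MST} and their product.

A factorization $\Lambda=\Lambda_1^{d_1}\cdots\Lambda_r^{d_r}$ is \emph{disjoint} if no symbol $e_s$ occurs in both $\Lambda_i$ and $\Lambda_j$ for $i\neq j$.

\subsection{ECH index and actions}

For convex $\Lambda$, let $R_\Lambda$ be the compact region bounded by the path and the axes. For concave $\Lambda$, let $R_\Lambda$ be the closed unbounded part of the first quadrant above the path. In both cases $R_\Lambda$ is the convex hull of its lattice points. The \emph{index} is
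\begin{equation}\label{eq:index}
I(\Lambda)=
\begin{cases}
2\,\#(R_\Lambda\cap\Z^2)-2-h(\Lambda),&\Lambda\text{ convex},\\
2\,\#(\Z_{\ge0}^2\setminus R_\Lambda)+h(\Lambda),&\Lambda\text{ concave}.
\end{cases}
\end{equation}
A semi-weakly convex path may pass below the $x$-axis. Its index is given by the first line, with $\#(R_\Lambda\cap\Z^2)$ replaced by the signed count $\sum_{j=0}^{x(\Lambda)}(\lfloor g(j)\rfloor+1)$, where $g(j)$ is the greatest height of the path over $j$. If $A(\Lambda)$ is the signed area under the path, Pick's formula gives
\begin{equation}\label{eq:pick}
I(\Lambda)=2A(\Lambda)+w(\Lambda)\pm e(\Lambda),
\end{equation}
with $+$ in case (1) and $-$ in case (2). For a path passing below the axis, first multiply by a high power $e_\infty^N$; this adds $2N(x(\Lambda)+1)$ to both sides.

There are finitely many convex or concave generators of each index, and only the empty one has index $0$. A concave generator of index $2k$ has $x(\Lambda),y(\Lambda)\le k$.

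The \emph{length} $\ell_\Omega$ is additive under products. A symbol with vector $(-p,q)$ has length $\max_{\partial^+\Omega}(qx+py)$ in the semi-weakly convex case, and $\min_{\partial^+\Omega}(qx+py)$ in the concave case.

As in \cite{MST}, a convex generator of index $2k$ is \emph{minimal} for a convex domain $X_\Omega$ if it is elliptic, its length is the ECH capacity $c_k(X_\Omega)$, and every other convex generator of index $2k$ is strictly longer.

\subsection{Paired generators and rounding}

Let $\Gamma$ be a convex or concave generator of even index. By \eqref{eq:index} it has an even number of edges labelled $h$. Denote their slopes by $t_1<\dots<t_{2j}$.

\begin{defi}
An edge of $\Gamma$ is \emph{separating} if its slope lies in one of the open intervals $(t_{2i-1},t_{2i})$. Equivalently, it is labelled $e$ and an odd number of edges of larger slope are labelled $h$. We call $\Gamma$ \emph{paired} if it has no separating edge.
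\end{defi}

For rational $0<s<t<\infty$, the path $h_sh_t$ consists of two primitive segments meeting at a vertex $P$. Take the convex hull of the lattice points other than $P$ in the triangle they span. The side of this hull facing $P$ is a lattice path with the same endpoints as $h_sh_t$. Labelling its edges $e$ gives a generator $\rho_{s,t}$. Since the two segments are primitive, all slopes of $\rho_{s,t}$ lie in the open interval $(s,t)$.

\begin{lem}\label{lem:round}
Let $\Gamma$ be paired, and let $\Theta$ be a factor of $\Gamma$ containing all its symbols $h_s$. Let $\widehat\Theta$ be the elliptic generator obtained from $\Theta$ by replacing each $h_{t_{2i-1}}h_{t_{2i}}$ with $\rho_{t_{2i-1},t_{2i}}$. Then:
\begin{enumerate}
\item[(a)] $w(\widehat\Theta)=w(\Theta)$ and $I(\widehat\Theta)=I(\Theta)$;
\item[(b)] $\ell_\Omega(\widehat\Theta)\le\ell_\Omega(\Theta)$ in the convex case, and $\ell_\Omega(\widehat\Theta)\ge\ell_\Omega(\Theta)$ in the concave case;
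\item[(c)] none of the inserted symbols occurs in $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (c) holds because $\Gamma$ is paired. The intervals $(t_{2i-1},t_{2i})$ are disjoint, so we may replace one pair $h_sh_t$ at a time. As $\Theta$ has no slope in $(s,t)$, its edges of slopes $s$ and $t$ share a vertex. The replacement deletes this vertex, and no other lattice point, from $R_\Theta$. It fixes the endpoints of the path and lowers $h$ by two. Now (a) follows from \eqref{eq:index}.

The vectors of $\rho_{s,t}$ are nonnegative combinations of the vectors of $h_s$ and $h_t$, and they have the same sum as these two. The length of a vector is sublinear in the convex case and superlinear in the concave case. This gives (b).
\end{proof}

\section{Main results}\label{sec:main}

Given $X_\Omega$ and $X_{\Omega'}$, we say that factorizations $\Lambda=\prod_{i=1}^r\Lambda_i^{d_i}$ and $\Lambda'=\prod_{i=1}^r(\Lambda_i')^{d_i}$ \emph{match in degree $2k$} if
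\begin{enumerate}
\item[(i)] $I(\Lambda)=I(\Lambda')=2k$;
\item[(ii)] $\ell_\Omega(\Lambda_i)\le\ell_{\Omega'}(\Lambda_i')$ for every $i$;
\item[(iii)] $I\big(\prod_i\Lambda_i^{d_i'}\big)=I\big(\prod_i(\Lambda_i')^{d_i'}\big)$ for all integers $0\le d_i'\le d_i$.
\end{enumerate}
The following are Theorems 3.1, 3.2 and 3.3 of \cite{MST}. In each of them we assume that there is a symplectic embedding $X_\Omega\to X_{\Omega'}$.

\begin{thm}[Convex into concave]\label{thm:A}
Let $X_\Omega$ be convex, let $X_{\Omega'}$ be concave, and let $k\ge1$. Then some elliptic convex generator $\Lambda$ and some elliptic concave generator $\Lambda'$ have disjoint factorizations that match in degree $2k$ and satisfy
\begin{enumerate}
\item[(iv)] $x(\Lambda_i')+y(\Lambda_i')-1\le x(\Lambda_i)+y(\Lambda_i)$ for every $i$.
\end{enumerate}
\end{thm}

\begin{thm}[Semi-weakly convex into convex]\label{thm:B}
Let $X_{\Omega'}$ be convex. Let $X_\Omega$ be semi-weakly convex, with $f$ differentiable at $0$ and $f'(0)\le-m$ for some $m\in\Z$. If $f(a)=0$, assume that $f$ is differentiable at $a$, and let $n\in\Z_{\geq 0}$ satisfy $nf'(a)\ge-1$ and $mn<1$. If $f(a)>0$, put $n=0$.

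Let $k\geq0$, and let $\Lambda'$ be a convex generator of index $2k$ that is minimal for $X_{\Omega'}$. Then there are an $(n,m)$-adapted semi-weakly convex generator $\Lambda$, a disjoint factorization of $\Lambda$ and a factorization of $\Lambda'$ that match in degree $2k$ and satisfy
\begin{enumerate}
\item[(iv)] $x(\Lambda_i')+y(\Lambda_i')+m(\Lambda_i')-1\le x(\Lambda_i)+y(\Lambda_i)-h(\Lambda_i)/2$ for every $i$.
\end{enumerate}
\end{thm}

\begin{thm}[Concave into concave]\label{thm:C}
Let $X_\Omega$ and $X_{\Omega'}$ be concave, let $k\ge1$, and let $\Lambda$ be any elliptic concave generator of index $2k$. Then there are an elliptic concave generator $\Lambda'$, a factorization of $\Lambda$ and a disjoint factorization of $\Lambda'$ that match in degree $2k$ and satisfy
\begin{enumerate}
\item[(iv)] $x(\Lambda_i')+y(\Lambda_i')-1\le x(\Lambda_i)+y(\Lambda_i)-m(\Lambda_i)$ for every $i$.
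\end{enumerate}
\end{thm}

\section{Foundations of Embedded Contact Homology}\label{sec:ech}

The results quoted here make no reference to toric domains. We follow \cite{Hlec,Hbeyond} and work over $\Z/2$.

\subsection{The chain complex and ECH capacities}

Let $X\subset\R^4$ be a compact star-shaped domain whose boundary $Y$ carries a nondegenerate contact form $\lambda$. Fix a generic $\lambda$-compatible almost complex structure on $\R\times Y$. The complex $ECC(Y)$ is generated by the orbit sets in which hyperbolic orbits have multiplicity one. It is graded by the ECH index
\[
I=c_\tau+Q_\tau+\CZ_\tau^I,
\]
where $\tau$ is a framing of the orbits. Generators of action $\A<L$ span a subcomplex $ECC^L(Y)$.

The homology of $ECC(Y)$ has one nonzero class $\zeta_k$ in each degree $2k\ge0$, and vanishes in other degrees. By a \emph{representative of $\zeta_k$} we mean a cycle of degree $2k$ in $ECC^L(Y)$ whose class in $ECH(Y)$ is $\zeta_k$. The ECH capacity $c_k(X)$ is the infimum of the $L$ for which a representative exists. It is monotone under inclusion and scales like area \cite{Hquant}. A chain \emph{contains} a generator if the coefficient of that generator is $1$.

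Let $C$ be an irreducible curve of genus $g$ from $\alpha_+$ to $\alpha_-$, either in $\R\times Y$ or in one of the cobordisms below. Then $I(C)=I(\alpha_+)-I(\alpha_-)$, and the Fredholm index is
\begin{equation}\label{eq:fred}
\ind(C)=2g-2+2\big(c_\tau(\alpha_+)-c_\tau(\alpha_-)\big)
+\sum_{\text{positive ends}}(1+\CZ_\tau)+\sum_{\text{negative ends}}(1-\CZ_\tau).
\end{equation}

\subsection{The $U$ map}

\begin{prop}[{\cite[Proposition 3.7, \S3.8, Proposition 4.1]{Hlec}, \cite{Taubes}}]\label{prop:U}
A generic point $z\in Y$ determines a chain map $U_z$ of degree $-2$. It preserves $ECC^L(Y)$ and induces $\zeta_k\mapsto\zeta_{k-1}$ for $k\geq1$. If $U_z\alpha_+$ contains $\alpha_-$, then there is a holomorphic current from $\alpha_+$ to $\alpha_-$ consisting of trivial cylinders, with multiplicities, and one irreducible curve $C$ with $\ind(C)=2$ passing through $(0,z)$.
\end{prop}

Here $C$ is irreducible because a generic $z$ avoids the projections to $Y$ of all curves of index at most one.

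\subsection{Cobordism maps and $L$-tame cobordisms}

An embedded elliptic orbit $\gamma$ with $\A(\gamma)<L$ is \emph{$L$-positive} if its rotation number lies in $(0,\A(\gamma)/L)$ modulo $1$. It is \emph{$L$-negative} if its rotation number lies in $(-\A(\gamma)/L,0)$ modulo $1$.

Let $X_\pm$ be domains as above, and let $\varphi:X_-\to\operatorname{int}X_+$ be a symplectic embedding. Then $X_+\setminus\varphi(\operatorname{int}X_-)$ is an exact cobordism diffeomorphic to $[0,1]\times S^3$. Fix a generic admissible almost complex structure on its completion. By Stokes' theorem, every curve from $\alpha_+$ to $\alpha_-$ in the completion has $\A(\alpha_+)>\A(\alpha_-)$.

\begin{prop}[{\cite{HT}, \cite[Theorem 3.5]{Hbeyond}}]\label{prop:map}
There is a chain map $\phi:ECC^L(Y_+)\to ECC^L(Y_-)$ that sends representatives of $\zeta_k$ to representatives of $\zeta_k$. If $\phi(\alpha_+)$ contains $\alpha_-$, then there is a broken holomorphic current from $\alpha_+$ to $\alpha_-$ of total ECH index $0$.
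\end{prop}

For a curve $C$, let $h(C)$ be its number of hyperbolic ends. Let $e_L(C)$ be the total multiplicity of the $L$-negative orbits at its positive ends and the $L$-positive orbits at its negative ends. The cobordism is \emph{$L$-tame} if
\begin{equation}\label{eq:tame}
2g(C)-2+\ind(C)+h(C)+2e_L(C)\ge0
\end{equation}
for every embedded irreducible $C$ from $\alpha_+$ to $\alpha_-$ such that $\A(\alpha_\pm)<L/d$ and $I(dC)\le0$ for some integer $d\ge1$.

\begin{prop}[{\cite[Proposition 4.6]{Hbeyond}, \cite[\S3.9]{Hlec}}]\label{prop:tame}
In an $L$-tame cobordism, every current $\sum d_iC_i$ between orbit sets of action less than $L$ has $I\ge0$. If $I=0$, then:
\begin{enumerate}
\item[(a)] $I(\sum d_i'C_i)=0$ whenever $0\le d_i'\le d_i$;
\item[(b)] two distinct components never have positive ends at covers of the same $L$-negative orbit, nor negative ends at covers of the same $L$-positive orbit;
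\item[(c)] $\ind(C_i)=0$, and the positive ends of $C_i$ at $L$-positive orbits and its negative ends at $L$-negative orbits all have multiplicity one.
\end{enumerate}
\end{prop}

Item (c) is the equality case of the index inequality $0\le\ind(C_i)\le I(C_i)$, together with the partition conditions. Recall also that a current in a symplectization has positive ECH index unless it consists of trivial cylinders \cite[Proposition 3.7]{Hlec}.

\section{Boundary of a toric domain}\label{sec:boundary}

We use the perturbations of \cite[Lemma 5.4]{Hbeyond} and \cite[Lemma 3.3]{CCFHR}, with some straight segments inserted in the moment curve. There are two cases, each with an interval of slopes $[s_0,s_1]$.
\begin{itemize}
\item $X_\Omega$ is semi-weakly convex and all slopes of $\partial^+\Omega$ lie in $[s_0,s_1]=[m,1/n]$. This holds under the hypotheses of Theorem~\ref{thm:B}. The \emph{convex case} is $n=m=0$.
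\item $X_\Omega$ is concave. We choose a large integer $M$ and put $n=m=M$ and $[s_0,s_1]=[1/M,M]$.
\end{itemize}
In both cases the ends of the interval are the slopes of $(-n,1)$ and $(-1,m)$.

Only finitely many generators with slopes in $[s_0,s_1]$ have length below a given bound. Indeed, in the first case a symbol has length at least $\max(bp,aq)$, and $q\ge mp$. In the second case its length is at least a positive constant times $\max(p,q)/M$.

Fix $L>0$. In the convex and concave cases, choose an integer $K>\max(m,0)$ such that all these generators of length less than $2L$ lie in $[0,K]^2$. Let $S$ be the finite set of slopes $q/p\in[s_0,s_1]$ with $0\le p,q\le K$. It contains $s_0$ and $s_1$. A \emph{gap} is a component of $[s_0,s_1]\setminus S$.

We write $\theta_j=\arg(z_j)/2\pi$, and $\gamma_1,\gamma_2$ for the circles $z_2=0$ and $z_1=0$ in the boundary of the domain.

\begin{prop}[$L$-nice perturbations]\label{prop:nice}
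Let $0<\varepsilon<1/2$, and in the concave case let $M$ be large enough in terms of $\Omega$ and $\varepsilon$. For every $L>0$ there is a star-shaped domain $X$ between $X_{(1-\varepsilon)\Omega}$ and $X_{(1+\varepsilon)\Omega}$, with nondegenerate boundary $Y$, that has the properties below. We may require either $X\subset\operatorname{int}X_\Omega$ or $X_\Omega\subset\operatorname{int}X$.
\begin{enumerate}
\item The embedded Reeb orbits of action less than $L$ are named by distinct symbols $e_s$ with $s\in[s_0,s_1]$ and $h_s$ with $s\in(s_0,s_1)$. Thus each generator of $ECC^L(Y)$ is a generator $\Gamma$ in the sense of Section~\ref{sec:toric}. Its ECH index is $I(\Gamma)$, and for a fixed framing $\tau$,
\[
c_\tau(\Gamma)=w(\Gamma),\qquad
(1-\varepsilon)\ell_\Omega(\Gamma)\le\A(\Gamma)\le(1+\varepsilon)\ell_\Omega(\Gamma).
\]
\item The orbits $h_s$ are positive hyperbolic with $\CZ_\tau=0$. In the semi-weakly convex case the orbits $e_s$ are $L$-positive, and their iterates of action less than $L$ have $\CZ_\tau=1$. In the concave case they are $L$-negative, and these iterates have $\CZ_\tau=-1$.
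\item In the convex and concave cases, every gap contains an irrational number $\sigma$ for which $Y$ contains the preimage $T_\sigma$ of an open segment of slope $\sigma$ under the moment map. We call $T_\sigma$ a \emph{layer}. Its complement consists of two solid tori, around $\gamma_1$ and $\gamma_2$.

An orbit with vector $(-p,q)$ lies in the first solid torus exactly when $q/p>\sigma$ in the convex case, and exactly when $q/p<\sigma$ in the concave case. It then has $\int d\theta_1=q$. Otherwise it has $\int d\theta_2=p$.
\end{enumerate}
\end{prop}

\begin{proof}
Approximate $\partial^+((1\pm\varepsilon/2)\Omega)$ by the graph of a smooth function $f_0$ on $[0,a_0]$ with $f_0(a_0)=0$. We take $f_0$ concave in the first case and convex in the second, with $-f_0'$ in $(s_0,s_1)$. In the second case this is possible once $M$ exceeds the slopes of an approximating polygon and their inverses. Near the ends of $[0,a_0]$, let $-f_0'$ be constant, irrational and very close to the ends of $[s_0,s_1]$. For (3), let the graph also contain a segment of irrational slope in each gap. Elsewhere let $f_0''\ne0$.

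The contact form on the boundary of the resulting toric domain is $x\,d\theta_1+y\,d\theta_2$. The torus over a point $(x,y)$ of rational slope $s=q/p$ is foliated by Reeb orbits of class $(q,p)$ and action $qx+py$. Finitely many of these tori have action at most $L$. The standard perturbation, supported near each of them, leaves two orbits $e_s$ and $h_s$ and creates no others of action less than $L$. In the framing given by the torus, these orbits satisfy (2) and have $c_\tau=p+q$ and $Q_\tau=pq$; see the two lemmas cited at the start of this section.

The remaining orbits are $\gamma_1$ and $\gamma_2$. In the coordinate framings they have $c_\tau=1$ and $Q_\tau=0$, and their rotation numbers are $-1/f_0'(a_0)$ and $-f_0'(0)$. Twist these framings by $n$ and $m$ turns respectively. This subtracts $n$, respectively $m$, from the rotation number, and adds it to both $c_\tau$ and $Q_\tau$. The rotation numbers become as small as we like, positive in the first case and negative in the second. So $\gamma_1$ and $\gamma_2$ also satisfy (2), $c_\tau=p+q$ and $Q_\tau=pq$, once we name them by the elliptic symbols with vectors $(-n,1)$ and $(-1,m)$.

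Up to the small perturbation, the action of each orbit is the length of its symbol with respect to $f_0$. Length is monotone in the domain, so the action estimate follows.

List the orbits of $\Gamma$ with multiplicity, in their order along the graph starting from $(a_0,0)$. This is also their order along the path $\Gamma$. For $i<j$, the $i$th and $j$th orbits, pushed off by $\tau$ if they coincide, have linking number $q_ip_j$. Hence
\[
Q_\tau(\Gamma)=\sum_ip_iq_i+2\sum_{i<j}q_ip_j=2A(\Gamma).
\]
Also $c_\tau(\Gamma)=w(\Gamma)$ and $\CZ_\tau^I(\Gamma)=\pm e(\Gamma)$. By \eqref{eq:pick}, the ECH index is $I(\Gamma)$.

Finally, the closures of the layers are invariant and contain no periodic orbits. A further small perturbation in their complement therefore makes the form nondegenerate and preserves (1)--(3).
\end{proof}

\section{A $U$ map argument for $L$-nice perturbations}\label{sec:U}

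In this section $Y$ is an $L$-nice perturbation in the convex or the concave case, and we work in $ECC^L(Y)$. For each layer $T_\sigma$, let $U_\sigma$ be the $U$ map of a generic point of $T_\sigma$. Let $T_{\sigma_0}$ be the layer of smallest slope.

\subsection{Nesting of the polygons}

For a generator $\Gamma$ and a finite $s\in[s_0,s_1]$, put
\[
H_\Gamma(s)=\max_{R_\Gamma}(sx+y)=\sum\max(q,sp)
\]
in the convex case, where the sum runs over the symbols of $\Gamma$. In the concave case use the same formula with $\min$ in place of $\max$. For $s$ in a gap, the extremum is attained at a single vertex $V_\Gamma(s)$, which depends only on the gap.

Suppose that $U_{\sigma'}\Gamma_+$ contains $\Gamma_-$ for some layer $T_{\sigma'}$, and let $C$ be the curve given by Proposition~\ref{prop:U}. To treat both cases at once, we put
\[
(\Gamma_\outr,\Gamma_\innr)=
\begin{cases}
(\Gamma_+,\Gamma_-)&\text{in the convex case},\\
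(\Gamma_-,\Gamma_+)&\text{in the concave case}.
\end{cases}
\]
We abbreviate $R_{\Gamma_\outr}$ to $R_\outr$, and similarly for the other objects. The ends of $C$ on the side of $\Gamma_\outr$ are its \emph{outer} ends. We say that $C$ \emph{meets} $T_\sigma$ if its projection to $Y$ does.

\begin{lem}\label{lem:slice}
We have $R_\innr\subset R_\outr$. If $C$ meets a layer $T_\sigma$, then $V_\outr(\sigma)\notin R_\innr$. If it does not, then $V_\outr(\sigma)=V_\innr(\sigma)$.
\end{lem}

\begin{proof}
Let $r:Y\to[0,1]$ be a smooth function equal to $1$ on the solid torus of $Y\setminus T_\sigma$ around $\gamma_1$, and to $0$ on the other. On $T_\sigma$, let $r$ be a function of $x$ with $r'>0$. The form
\[
\eta=r\,d\theta_1+\sigma(1-r)\,d\theta_2
\]
is smooth on $Y$ and closed outside $T_\sigma$. On $T_\sigma$ we have $d\lambda=dx\wedge(d\theta_1-\sigma\,d\theta_2)$, so $d\eta=r'\,d\lambda$ there. By Proposition~\ref{prop:nice}(3), $\int_\Gamma\eta=H_\Gamma(\sigma)$. Stokes' theorem gives
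\[
H_{\Gamma_+}(\sigma)-H_{\Gamma_-}(\sigma)=\int_{C\cap(\R\times T_\sigma)}r'\,d\lambda .
\]
The form $d\lambda$ is nonnegative on $C$, and vanishes only at isolated points because $C$ is not a trivial cylinder. So the difference is positive if $C$ meets $T_\sigma$, and zero otherwise. Since $\sigma$ is irrational, the last two assertions follow.

On each gap, $H_{\Gamma_+}(s)-H_{\Gamma_-}(s)$ is the value of $sx+y$ on a fixed difference of two lattice points of $[0,K]^2$. By the definition of $S$, it does not change sign on the gap. Hence $H_{\Gamma_+}\ge H_{\Gamma_-}$ on all of $[s_0,s_1]$. Each $R_\Gamma$ is cut out of the first quadrant by its supporting half-planes with these slopes, so $R_\innr\subset R_\outr$.
\end{proof}

\subsection{Fredholm index and separating edges}

\begin{lem}\label{lem:persist}
Suppose that $U_{\sigma_0}\Gamma_+$ contains $\Gamma_-$, that these generators have even index, and that $\Gamma_\outr$ has a separating edge, of slope $v$. Then $\Gamma_\innr$ and $\Gamma_\outr$ coincide, as labelled paths in the plane, along this edge and all edges of larger slope. In particular, this edge is also separating for $\Gamma_\innr$.
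\end{lem}

\begin{proof}
Let $T_\sigma$ be the layer in the gap just below $v$. Some edge of $\Gamma_\outr$ labelled $h$ has slope $t<v$, and so $\sigma_0<t<\sigma$. The curve $C$ meets $T_{\sigma_0}$, which contains the marked point.

If $C$ misses $T_\sigma$, then, being connected, it has no end of slope larger than $\sigma$. The two generators then have the same symbols of slope at least $v$. By Lemma~\ref{lem:slice} they also have the same vertex $V(\sigma)$, and the conclusion follows. So we assume that $C$ meets $T_\sigma$ and derive a contradiction.

Call a lattice point of $R_\outr\setminus R_\innr$ \emph{lost}, and let $\nu$ be the number of lost points. By Lemma~\ref{lem:slice}, the vertices
\[
V_0=V_\outr(\sigma_0),\qquad V_1=V_\outr(\sigma)
\]
are lost. They are distinct, since the edge of slope $t$ lies between them. Thus $\nu\ge2$.

In both cases, \eqref{eq:index} and $I(\Gamma_+)-I(\Gamma_-)=2$ give $h(\Gamma_\outr)-h(\Gamma_\innr)=2\nu-2$. Hence $h(C)\ge2\nu-2$.

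Let $u$ be the number of elliptic outer ends of $C$, and let $c=w(\Gamma_+)-w(\Gamma_-)$. Because the regions are nested, $c\ge0$, with equality only if the two paths have the same endpoints. In \eqref{eq:fred} an elliptic outer end contributes $2$, any other elliptic end contributes $0$, and a hyperbolic end contributes $1$. So $\ind(C)=2$ reads $2g+2u+h(C)+2c=4$, and therefore
\begin{equation}\label{eq:budget}
u+c\le3-\nu\le1.
\end{equation}

We first use the loss of $V_0$. If $c=0$, then $V_0$ is not an endpoint of $\Gamma_\outr$. Since $s_0$ is the only slope of $S$ below $\sigma_0$, the vertex $V_0$ is joined to an endpoint by an edge of slope $s_0$. In $\Gamma_\innr$ this edge is shorter or absent. Consequently,
\begin{equation}\label{eq:front}
\text{either $c\ge1$, or $C$ has an outer end at a cover of $e_{s_0}$.}
\end{equation}
By \eqref{eq:budget} we get $\nu=2$, so $V_0$ and $V_1$ are the only lost points.

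We now use the loss of $V_1$, which is one endpoint of the separating edge. The other endpoint is not lost, so $R_\innr$ and $R_\outr$ have the same supporting line of slope $v$. The edge of slope $v$ is therefore shorter or absent in $\Gamma_\innr$. As this edge of $\Gamma_\outr$ is labelled $e$, the curve $C$ has an outer end at a cover of $e_v$. Together with \eqref{eq:front}, this gives $u+c\ge2$, contradicting \eqref{eq:budget}.
\end{proof}

\subsection{Representatives of the ECH classes}

\begin{prop}\label{prop:reps}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] In the convex case, every representative of $\zeta_k$ contains a paired generator.
\item[(b)] In the concave case, if $L>c_{k+Mk^2}(X)$, then some representative of $\zeta_k$ contains only paired generators.
\item[(c)] In the concave case, if $k<M$, then every representative of $\zeta_k$ contains every elliptic concave generator of index $2k$.
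\end{enumerate}
\end{prop}

\begin{proof}
(a) If $Z$ represents $\zeta_k$, then $U_{\sigma_0}^kZ$ represents $\zeta_0$, so it is the empty generator. Hence there are generators $\Gamma_k,\dots,\Gamma_0=\emptyset$ such that $Z$ contains $\Gamma_k$ and $U_{\sigma_0}\Gamma_j$ contains $\Gamma_{j-1}$. By Lemma~\ref{lem:persist}, a separating edge of $\Gamma_k$ would survive to $\Gamma_0$. So $\Gamma_k$ is paired.

(b) Put $N=Mk^2$, and let $Z$ represent $\zeta_{k+N}$. Then $U_{\sigma_0}^NZ$ represents $\zeta_k$. If it contains $\Gamma_0$, there are generators $\Gamma_j$ of index $2k+2j$, for $1\le j\le N$, such that $U_{\sigma_0}\Gamma_j$ contains $\Gamma_{j-1}$.

Suppose that $\Gamma_0$ has a separating edge. The outer generator is now the one of lower index, so Lemma~\ref{lem:persist} applies successively for $j=1,\dots,N$. It shows that all $\Gamma_j$ coincide from this edge to the $y$-axis. Thus $y(\Gamma_N)=y(\Gamma_0)\le k$. All slopes are at least $1/M$, so $x(\Gamma_N)\le Mk$. By \eqref{eq:index},
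\[
I(\Gamma_N)\le2x(\Gamma_N)y(\Gamma_N)+y(\Gamma_N)\le2Mk^2+k<2k+2N,
\]
a contradiction.

(c) We use induction on $k$, starting from the trivial case $k=0$. Let $\Lambda$ be elliptic of index $2k>0$. Choose $P\in\Z_{\ge0}^2\setminus R_\Lambda$ so that the closed convex hull of $R_\Lambda\cup\{P\}$ is minimal under inclusion. This hull is $R_{\Lambda_0}$ for an elliptic concave generator $\Lambda_0$, and $P$ is a vertex of it. No other lattice point lies in $R_{\Lambda_0}\setminus R_\Lambda$, since such a point would give a smaller hull. Thus $I(\Lambda_0)=2k-2$.

As $k<M$, the slopes of $\Lambda_0$ lie in $S\cap(s_0,s_1)$. So there is a layer $T_\sigma$ with $V_{\Lambda_0}(\sigma)=P$. Let $Z$ represent $\zeta_k$. By induction $U_\sigma Z$ contains $\Lambda_0$, so $Z$ contains a generator $\Gamma$ such that $U_\sigma\Gamma$ contains $\Lambda_0$. Lemma~\ref{lem:slice} gives $R_\Gamma\subset R_{\Lambda_0}\setminus\{P\}$, and hence $R_\Gamma\subset R_\Lambda$. Since $I(\Gamma)=I(\Lambda)$ and $h(\Lambda)=0$, formula \eqref{eq:index} forces $h(\Gamma)=0$ and $R_\Gamma=R_\Lambda$. Thus $\Gamma=\Lambda$.
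\end{proof}

\section{Proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}\label{sec:proofs}

The three proofs share the following setup. Fix $k\geq1$. There are finitely many pairs $(\Gamma,\Gamma')$ of generators of index $2k$, of the types of the source and the target, with $\ell_\Omega(\Gamma)\le3\ell_{\Omega'}(\Gamma')$. Choose $0<\varepsilon<1/2$ so small that, for all factors $\Theta$ of $\Gamma$ and $\Theta'$ of $\Gamma'$ in such a pair,
\begin{equation}\label{eq:eps}
(1-\varepsilon)\ell_\Omega(\Theta)\le(1+\varepsilon)\ell_{\Omega'}(\Theta')
\quad\Longrightarrow\quad
\ell_\Omega(\Theta)\le\ell_{\Omega'}(\Theta').
\end{equation}
Next choose an integer $M>k$ large enough for Proposition~\ref{prop:nice}, and then choose
\[
L>c_{k+Mk^2}(X_{2\Omega'}).
\]
Take $L$-nice perturbations $X_-\subset\operatorname{int}X_\Omega$ and $X_+$ with $X_{\Omega'}\subset\operatorname{int}X_+$. By monotonicity, $L>c_{k+Mk^2}(X_+)$. The given embedding sends $X_-$ into $\operatorname{int}X_+$. Let $\phi$ be the chain map of Proposition~\ref{prop:map}.

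\begin{lem}\label{lem:factor}
In the setting of any of the three theorems, suppose that $I(\Gamma')=2k$ and that $\phi(\Gamma')$ contains $\Gamma$. Then there are factorizations $\Gamma=\prod\Gamma_i^{d_i}$ and $\Gamma'=\prod(\Gamma_i')^{d_i}$ that match in degree $2k$ and satisfy
\begin{equation}\label{eq:genus}
w(\Gamma_i')-w(\Gamma_i)+F_i+\tfrac12\big(h(\Gamma_i)+h(\Gamma_i')\big)\le1.
\end{equation}
Here $F_i=0$ for Theorem~\ref{thm:A}, $F_i=e(\Gamma_i')$ for Theorem~\ref{thm:B}, and $F_i=e(\Gamma_i)$ for Theorem~\ref{thm:C}.

The factorization of $\Gamma$ is disjoint for Theorems~\ref{thm:A} and~\ref{thm:B}. That of $\Gamma'$ is disjoint for Theorems~\ref{thm:A} and~\ref{thm:C}.
\end{lem}

\begin{proof}
We first check that the cobordism is $L$-tame. Suppose that $C$ violates \eqref{eq:tame}. We have $\ind(C)\ge0$ by genericity, and $\ind(C)\equiv h(C)$ modulo $2$ by \eqref{eq:fred}. It follows that $h(C)=e_L(C)=0$. If the target is concave, then $C$ has no positive end, which Stokes' theorem forbids. In the setting of Theorem~\ref{thm:B}, $C$ has no negative end. Then $I(dC)$ is the index of a nonempty convex generator, contrary to $I(dC)\le0$.

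Proposition~\ref{prop:map} gives a broken current of index $0$ from $\Gamma'$ to $\Gamma$. Its cobordism level has $I\ge0$, and any other nontrivial level would have $I>0$. So it is a single current $\sum d_iC_i$. Let $\Gamma_i'$ and $\Gamma_i$ be the positive and negative orbit sets of $C_i$.

Conditions (i) and (iii) follow from Proposition~\ref{prop:tame}(a), and disjointness from Proposition~\ref{prop:tame}(b). Condition (ii) follows from $\A(\Gamma_i)<\A(\Gamma_i')$, Proposition~\ref{prop:nice}(1) and \eqref{eq:eps}. Finally, by Proposition~\ref{prop:tame}(c), exactly $F_i$ elliptic ends of $C_i$ contribute $2$ to \eqref{eq:fred}, and the other elliptic ends contribute $0$. So $\ind(C_i)=0$ says that the left side of \eqref{eq:genus} equals $1-g(C_i)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:C}]
We divide the proof into three steps.

\medskip\noindent
\textit{Step 1: A nonzero coefficient between paired generators.}
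By Proposition~\ref{prop:reps}(b), $\zeta_k$ has a representative $Z$ on $Y_+$ that contains only paired generators. Then $\phi(Z)$ represents $\zeta_k$ on $Y_-$.

For Theorem~\ref{thm:A}, $\phi(Z)$ contains a paired generator $\Gamma$, by Proposition~\ref{prop:reps}(a). For Theorem~\ref{thm:C}, it contains the prescribed generator $\Gamma=\Lambda$, by Proposition~\ref{prop:reps}(c). This generator is elliptic, hence paired.

In both cases $Z$ contains a paired generator $\Gamma'$ such that $\phi(\Gamma')$ contains $\Gamma$. Take the factorizations given by Lemma~\ref{lem:factor}, and put
\[
\kappa_i=w(\Gamma_i')-w(\Gamma_i)+F_i\le1.
\]
In both theorems, condition (iv) is the inequality $\kappa_i\le1$. It remains to remove the hyperbolic labels.

\medskip\noindent
\textit{Step 2: Merging the hyperbolic factors.}
Let $\mathcal H$ be the set of $i$ with $h(\Gamma_i)+h(\Gamma_i')>0$. If $\mathcal H$ is empty, we are done. For $i\in\mathcal H$ we have $d_i=1$, because no $h_s$ is repeated. Moreover, the integer $\kappa_i$ is less than $1$ by \eqref{eq:genus}, so $\kappa_i\le0$.

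Replace the factors indexed by $\mathcal H$ with the single pair
\[
\Gamma_0=\prod_{i\in\mathcal H}\Gamma_i,\qquad
\Gamma_0'=\prod_{i\in\mathcal H}\Gamma_i',\qquad d_0=1.
\]
The coarser factorizations still match in degree $2k$, and those that were disjoint remain so. By additivity, $\kappa_0=\sum_{i\in\mathcal H}\kappa_i\le0$. All hyperbolic symbols now lie in $\Gamma_0$ and $\Gamma_0'$.

\medskip\noindent
\textit{Step 3: Rounding the corners.}
Replace $\Gamma_0$ and $\Gamma_0'$ with the elliptic generators $\widehat\Gamma_0$ and $\widehat\Gamma_0'$ of Lemma~\ref{lem:round}, and keep the other factors. The products are the elliptic generators $\Lambda=\widehat\Gamma$ and $\Lambda'=\widehat\Gamma'$. In Theorem~\ref{thm:C} nothing changes on the side of the source, so $\Lambda$ is the prescribed generator and $F_0$ is unchanged.

A subproduct that omits the $0$th factor is unaffected. A subproduct $\Theta$ that includes it contains all the hyperbolic symbols and is replaced by $\widehat\Theta$, which has the same index by Lemma~\ref{lem:round}(a). So (i) and (iii) hold. The same item shows that $\kappa_0$ is unchanged, which gives (iv). By Lemma~\ref{lem:round}(b),
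\[
\ell_\Omega(\widehat\Gamma_0)\le\ell_\Omega(\Gamma_0)\le\ell_{\Omega'}(\Gamma_0')\le\ell_{\Omega'}(\widehat\Gamma_0'),
\]
which gives (ii). By Lemma~\ref{lem:round}(c), the inserted symbols occur in no other factor, so disjointness is preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $k=0$ take the empty factorizations. For $k\ge1$, use minimality to choose $\varepsilon$ so small that every convex generator $\Gamma'\ne\Lambda'$ of index $2k$ also satisfies
\[
(1-\varepsilon)\ell_{\Omega'}(\Gamma')>(1+2\varepsilon)\ell_{\Omega'}(\Lambda').
\]
We have $c_k(X_+)\le(1+\varepsilon)c_k(X_{\Omega'})=(1+\varepsilon)\ell_{\Omega'}(\Lambda')$. So $\zeta_k$ has a representative on $Y_+$ all of whose generators have action less than $(1+2\varepsilon)\ell_{\Omega'}(\Lambda')$. By Proposition~\ref{prop:nice}(1), this representative is $\Lambda'$ itself.

Hence $\phi(\Lambda')$ represents $\zeta_k$, and so it contains some $(n,m)$-adapted generator $\Lambda$. Apply Lemma~\ref{lem:factor}. Since $\Lambda'$ is elliptic, $F_i=m(\Lambda_i')$ and $h(\Lambda_i')=0$, and \eqref{eq:genus} is condition (iv).
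\end{proof}

\end{document}
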